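\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[numbers]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newcommand{\I}{\mathbf{I}}
\newcommand{\II}{\mathbf{I\hspace{-0.3mm}I}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\BH}{\mathrm{BH}}
\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\wh}{\widehat}

\title{False discovery rate control with unknown null distribution:\\ the exact price of mimicking the oracle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
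Among $n$ independent observations, at most $k$ have arbitrary distributions and the others share an unknown Gaussian distribution. Roquain and Verzelen proved that the Benjamini--Hochberg (BH) procedure that knows this null can be mimicked if $k\ll n/\log n$, and cannot if $k\gg n/\log n$. We replace this dichotomy by a sharp frontier. Under a false discovery rate (FDR) constraint at level $\alpha$, we determine the largest level at which the oracle's true discoveries can be matched. The answer is exact to first order whenever $\alpha k/n\to0$, and holds up to a factor $1+O(\alpha)$ for the remaining sparsities with $k/n$ bounded away from $1/2$. For $k\sim cn/\log n$ it equals $\alpha e^{-\sqrt{2\pi e}\,c}$, and we obtain the limit of the minimax type II risk as well. The frontier is also found when the FDR constraint covers more false nulls than the power requirement. It is reached by one procedure, which adapts to the actual sparsity and controls the FDR in finite samples. In particular, one can control the FDR under the sole assumption that the nulls are a majority, and still match the oracle at level $\alpha 2^{-b/(1-b)}(1-o(1))$ when there are $n^b$ false nulls.
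\end{abstract}

\section{Introduction}

\subsection{Background}

The BH procedure \cite{BH} controls the FDR whatever the alternatives, provided that the null distribution is known. Efron \cite{Efron} argued that in large experiments this distribution should be fitted to the data, for instance within the Gaussian family. Roquain and Verzelen \cite{RV} asked whether this can be done at no cost when the alternatives are arbitrary. They say that a procedure \emph{asymptotically mimics the oracle} (AMO) if it controls the FDR and finds as many true signals as BH run with the true null. With at most $k$ false nulls, their main theorem states that BH with the median and the median absolute deviation plugged in is AMO for $k\ll n/\log n$, and that no procedure is AMO for $k\gg n/\log n$.

This locates the point where a cost appears, but does not measure the cost. At or beyond that point, it does not tell which procedure to use or how much power can be retained.

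\subsection{Aim}

We keep the model and the criteria of \cite{RV} and let the level of the oracle vary. Our question is the following.
\begin{center}
\emph{If the FDR must not exceed $\alpha$, what is the largest $\beta$ such that\\ the oracle BH procedure of level $\beta$ can be matched?}
\end{center}
The bound on the number of false nulls that a user is prepared to assume is usually much larger than their actual number. We therefore use two parameters $k_1\le k_2$. The FDR is controlled up to $k_2$ false nulls, and the power is evaluated up to $k_1$ false nulls. The main theorem of \cite{RV} concerns $k_1=k_2$ and $\beta\sim\alpha$.

\subsection{Our contribution}

The answer is an explicit level $B(\alpha)$, defined in \eqref{eq:B}. We show that $B(\alpha)$ is attained up to a factor $1-o(1)$, and that it is asymptotically optimal exactly when $\alpha k_1/n\to0$. When $\alpha k_1/n$ stays away from zero, the optimum is strictly larger, by a factor at most $1+O(\alpha)$. This strengthens \cite{RV} in four ways.
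\begin{itemize}
\item In the critical window $k\sim cn/\log n$, the level is divided by $e^{\sqrt{2\pi e}\,c}$. No procedure is AMO there, however small $c>0$ is.
\item Beyond the window, where only impossibility was known, we give matching upper and lower bounds. With $10\%$ of false nulls, the best level is about $n^{-0.59}$, up to logarithmic factors.
\item For $k_1<k_2$ we obtain the cost of adaptation, and a necessary and sufficient condition for AMO procedures to exist.
\item The FDR of our procedure is at most $\alpha$ for every $n$, without remainder term. The procedure does not use $k_1$.
\end{itemize}

\subsection{Work related to our frontier}

The closest work is \cite{RV}; we follow the numbering of its arXiv version. Its Theorem~3.1 is a lower bound for two sparsities, with unspecified constants. Its Theorem~3.2 is an upper bound that requires $k\log(n/\alpha)/n$ to be small. We take the least favorable density \eqref{eq:h} from the proof of the former. Such densities go back to the theory of contamination models \cite{Huber,CGR}; for the related minimax bias problem for a scale parameter, see \cite{MZ}. Our lower bounds differ from that of \cite{RV} in how they use this density. They place additional signals at the oracle's own threshold, which is what gives the sharp constant.

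Other results concern different models or targets. One-sided alternatives are treated in \cite{CDRV}, and a separate null sample is available in \cite{MR}. For Gaussian mean-shift alternatives, optimal rates for estimating the null are in \cite{KG} and adaptive confidence intervals are in \cite{WCG}. Oracle recovery for flexible empirical nulls is proved in \cite{KKP}, under conditions on the signal.

Our procedure draws on several known ideas. Observed counts constrain the null, as in \cite{GW} and \cite[Section~6]{RV}, and we test against the worst null that they allow, in the spirit of \cite{BB}. Adaptation comes from using all quantiles at once, as in \cite{LG}. The center of the null is found by a variant of Efron's central matching \cite{Efron}, built on the shortest half \cite{Rou} and on score matching \cite{Hyv}. FDR control follows from a leave-one-out argument \cite{FZ,RV}. This works because the procedure never looks at the values that it rejects, a principle also behind \cite{LF}.

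\subsection{Notation and presentation of the paper}

\noindent\textbf{Notation.} We write $\phi$ and $\phi_s$ for the densities of $\cN(0,1)$ and $\cN(0,s^2)$. The two-sided Gaussian tail is $\Psi(x)=2\int_x^\infty\phi$, $x\ge0$. Limits are taken as $n\to\infty$, and the index $n$ is mostly omitted. The positive constants $c,C$, and those implicit in $\asymp$, depend only on quantities declared fixed and may change from line to line.

\smallskip
\noindent\textbf{Organization of the paper.} Section~\ref{sec:setting} states the main results. Section~\ref{sec:bounds} gives the lower and upper bounds from which they follow, and Section~\ref{sec:disc} lists what remains open. The proofs are in the appendices.

\section{Setting and presentation of the main results}\label{sec:setting}

\subsection{Framework and criteria}

Let $Y=(Y_i)_{1\le i\le n}$, $n\ge4$, have distribution $P=\otimes_iP_i$. The model $\cP$ consists of all $P$ for which more than $n/2$ of the $P_i$ equal the same distribution $\cN(\theta,\sigma^2)$. These indices form the set $\cH_0$ and the others form $\cH_1$. Their cardinalities are $n_0(P)$ and $n_1(P)$.

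A procedure is a measurable set of indices $R=R(Y)$, and its false discovery proportion is $\FDP=|R\cap\cH_0|/(|R|\vee1)$. We let $R$ depend on an auxiliary random variable independent of $Y$. The lower bounds cover such procedures, and only Corollary~\ref{cor:window} needs them.

The oracle $p$-values are $p_i^*=\Psi(|Y_i-\theta|/\sigma)$. The oracle procedure is $\BH^*_\beta=\{i:p_i^*\le\beta r/n\}$, where $r$ is the largest integer such that at least $r$ of the $p_i^*$ are at most $\beta r/n$. The two risks of \cite{RV} are
\[
\I(R,k)=\sup_{P\in\cP:\,n_1(P)\le k}\E_P[\FDP],\qquad
\II(R,k,\beta)=\sup_{P\in\cP:\,n_1(P)\le k}\P_P\big(|R\cap\cH_1|<|\BH^*_\beta\cap\cH_1|\big).
\]
Both are nondecreasing in $k$, and $\II$ is nondecreasing in $\beta$. Throughout, $1\le k_1\le k_2<n/2$ are integers and $\pi_j=k_j/n$.

\begin{definition}
Given sequences $k_1,k_2,\alpha$, a sequence of levels $\beta$ is \emph{attainable} if some sequence of procedures satisfies $\I(R,k_2)\le\alpha$ for large $n$ and $\II(R,k_1,\beta)\to0$. A family $(R_\alpha)_\alpha$ is \emph{AMO for $(k_1,k_2)$} if, for some $\eta_n\to0$,
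\[
\limsup_n\sup_{1/n<\alpha<1/2}\{\I(R_\alpha,k_2)-\alpha\}\le0,\qquad
\sup_{1/n<\alpha<1/2}\II(R_\alpha,k_1,(1-\eta_n)\alpha)\to0 .
\]
\end{definition}
For $k_1=k_2$, the second notion is Definition~2.2 of \cite{RV}.

\subsection{The frontier}

Let $s=s(\pi_1,\pi_2)>1$ be the unique number for which
\begin{equation}\label{eq:h}
h=\max\{(1-\pi_1)\phi,\ (1-\pi_2)\phi_s\}
\end{equation}
is a probability density (see Lemma~\ref{lem:pair}). Data drawn from $h$ can be read in two ways. They come from the null $\cN(0,1)$ with a proportion $\pi_1$ of signal, and also from the wider null $\cN(0,s^2)$ with a proportion $\pi_2$ of signal. When $k_1=k_2=k$, the equation for $s$ says that the total variation distance between these two nulls is $k/(n-k)$. Define
\begin{equation}\label{eq:B}
B(a)=n\,\Psi\Big(s\,\Psi^{-1}\Big(\frac a{n-k_2}\Big)\Big),\qquad 0<a<n-k_2 .
\end{equation}
Thus, in the wide reading, $a$ is the expected number of null observations beyond the first threshold of the narrow oracle of level $B(a)$.

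If $\pi_1$ stays away from $1/2$, then $s$ is bounded. For bounded $a$, the relation $\Psi(x)\sim\sqrt{2/\pi}\,e^{-x^2/2}/x$ then gives
\begin{equation}\label{eq:Basym}
B(a)\sim\frac ns\Big(\frac a{n-k_2}\Big)^{s^2}\{\pi\log(n/a)\}^{(s^2-1)/2}.
\end{equation}
We also have, by \eqref{eq:G2} and Lemma~\ref{lem:pair},
\begin{equation}\label{eq:Bscale}
\lambda\le B(\lambda a)/B(a)\le\lambda^{s^2}\quad(\lambda\ge1),\qquad B(a)\le a\quad(a\le k_1).
\end{equation}

\subsection{Presentation of the results}

\subsubsection{Main result}

\begin{thm}\label{thm:main}
Fix $\bar\pi,\bar\alpha<1/2$. Consider any sequences with $k_1\to\infty$, $k_1\le\bar\pi n$, $k_1\le k_2<n/2$ and $\alpha\in[1/n,\bar\alpha]$.
\begin{itemize}
\item[(i)] The level $(1-\eta_n)B(\alpha)$ is attainable for some $\eta_n\to0$. It is attained by the procedure $\wh R_\alpha$ of Section~\ref{sec:ub}, which does not depend on $k_1$ and satisfies $\I(\wh R_\alpha,k_2)\le\alpha$ for all $n$.
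\item[(ii)] If $\alpha k_1/n\to0$, then $(1+\varepsilon)B(\alpha)$ is attainable for no $\varepsilon\in(0,1)$.
\item[(iii)] If $\liminf\alpha k_1/n>0$, then $(1+\varepsilon)B(\alpha)$ is attainable for some $\varepsilon>0$. However, $(1+\varepsilon)B(\alpha^+)$ is attainable for no $\varepsilon>0$, where $\alpha^+=\log\frac{1-\alpha}{1-2\alpha}$.
\end{itemize}
\end{thm}

Parts (i) and (ii) give the exact frontier for $k_1=o(n)$ at any level $\alpha$, and for $k_1\asymp n$ at vanishing levels. In case (iii), $B(\alpha^+)/B(\alpha)=1+O(\alpha)$; for example, $\alpha^+\approx0.054$ when $\alpha=0.05$. In all cases \eqref{eq:Basym} is the order of the best attainable level. For $k_1=k_2=n/10$ one finds $s^2-1\approx0.59$.

\subsubsection{Consequences}

At the boundary of \cite{RV}, we obtain the entire trade-off between the two risks.

\begin{cor}[Critical window]\label{cor:window}
Let $k_1=k_2=k\to\infty$ with $k\log(n)/n\to c\in[0,\infty)$, and fix $\alpha,\beta\in(0,1)$. Then $B(\alpha)\to\alpha e^{-\sqrt{2\pi e}\,c}$ and
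\[
\inf_{R:\ \I(R,k)\le\alpha}\II(R,k,\beta)\ \longrightarrow\ \Big(1-\frac{\alpha}{1\wedge\beta e^{\sqrt{2\pi e}\,c}}\Big)_+ .
\]
\end{cor}

Next, when the signal is polynomially sparse, protection against dense signals costs only a constant factor.

\begin{cor}[Cost of adaptation]\label{cor:adapt}
Fix $\alpha$. If $k_2/n\to p\in(0,1/2]$ and $\log k_1/\log n\to b\in[0,1)$, then $B(\alpha)\to\alpha(1-p)^{b/(1-b)}$.
\end{cor}

With $k_2=\lceil n/2\rceil-1$, the procedure $\wh R_\alpha$ controls the FDR over the whole of $\cP$. For $k_1=\sqrt n$ it matches the oracle of level $(1-o(1))\alpha/2$, and by Theorem~\ref{thm:main} the constant $1/2$ is the best possible.

Finally, we characterize the existence of AMO procedures, with no gap and no side condition.

\begin{cor}[AMO boundary]\label{cor:amo}
For arbitrary sequences $1\le k_1\le k_2<n/2$, an AMO family for $(k_1,k_2)$ exists if and only if
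\[
\Delta_n:=\frac{k_2}{n}\cdot\frac{\log k_1}{\log(ek_2/k_1)}\to0 .
\]
For $k_1=k_2=k$, this condition is $k=o(n/\log n)$.
\end{cor}

\section{Lower and upper bounds}\label{sec:bounds}

\subsection{Lower bound}

\begin{thm}\label{thm:lb}
Fix $\bar\pi<1/2$. Let $k_1\to\infty$ with $k_1\le\bar\pi n$, and let $a\ge1/n$ be a bounded sequence. For any sequence of procedures $R$, write $\I=\I(R,k_2)$ and $\II=\II(R,k_1,B(a))$.
\begin{itemize}
\item[(i)] If $B(a)\to0$, then $\I\ge(1-e^{-a})(1-\II-\I-o(1))$.
\item[(ii)] If $a<1$ and $a\pi_1\to0$, then $\I\ge\{a\wedge(1-\pi_2)\}(1-\II-o(1))$.
\end{itemize}
\end{thm}

This implies the negative statements of Theorem~\ref{thm:main}. Indeed, by \eqref{eq:Bscale} there is a fixed $\lambda>1$ with $\lambda\bar\alpha\le1/2$ and $B(\lambda\,\cdot)\le(1+\varepsilon)B(\cdot)$. In case (ii), attainability of $(1+\varepsilon)B(\alpha)$ would give $\alpha\ge\lambda\alpha(1-o(1))$, which is absurd. In case (iii), $s$ stays away from $1$ by Lemma~\ref{lem:pair}, so $B(\lambda\alpha^+)\to0$. Attainability of $(1+\varepsilon)B(\alpha^+)$ would give $\alpha\ge(1-e^{-\lambda\alpha^+})(1-\alpha-o(1))$. This is impossible, because $(1-e^{-\alpha^+})(1-\alpha)=\alpha$ and $\alpha$ stays in a compact subset of $(0,1/2)$.

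The idea of the proof is as follows. Under $h$, about $a$ observations exceed the first threshold of the narrow oracle. Any of them could be a point mass alternative, so a procedure with small type II risk must react to them. In the wide reading they are all null. This gives (i). For (ii) we add many strong signals, so that the number of exceedances concentrates.

\subsection{Upper bound}\label{sec:ub}

We define a procedure $\wh R(a,\rho)$ for $a\in(0,1)$ and $\rho\in(0,1]$. It depends on $k_2$ and on a tuning constant $L\ge2$. For a closed interval $K$, let $N(K)=|\{i:Y_i\notin K\}|$, and let $\lambda K$ be the interval with the same center and $\lambda$ times the length.

\medskip
\noindent\textbf{Center.} Let $[\mu_0-d,\mu_0+d]$ be the shortest closed interval containing more than $n/2$ observations (the leftmost one in case of ties). If $d=0$, reject nothing. Otherwise put $W=[\mu_0-Ld,\mu_0+Ld]$ and $\tau=d/L$, and let $M$ be the lower median of the observations in $W$. Since $|M-\mu_0|\le d$, we have $[M-\tau,M+\tau]\subset W$. With $X_i=(Y_i-M)/\tau$, consider the linear system in $(\gamma_0,\gamma_1)$
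\begin{equation}\label{eq:score}
\sum_{i:\,|X_i|<1}\big\{f'(X_i)+(\gamma_0-\gamma_1X_i)f(X_i)\big\}=0,\qquad f(x)\in\{1-x^2,\ x(1-x^2)\}.
\end{equation}
If it has a unique solution, with $\gamma_1>0$ and $M+\tau\gamma_0/\gamma_1\in W$, set $\wh\theta=M+\tau\gamma_0/\gamma_1$. Otherwise set $\wh\theta=M$.

\medskip
\noindent\textbf{Tail bound.} Let $\Lambda=\log(2n^2/a)$ and $\psi(x)=x+2\sqrt{\Lambda x}+4\Lambda$. For a closed interval $J$, define
\begin{equation}\label{eq:V}
\wh V(J)=\inf_{K,\lambda}\ (n-k_2)\,\Psi\Big(\lambda\,\Psi^{-1}\Big(\frac{\psi(N(K))}{n-k_2}\Big)\Big).
\end{equation}
The infimum runs over closed intervals $K$ of positive length and $\lambda>1$ such that $\lambda K\subset J$ and $\psi(N(K))<n-k_2$, with $\inf\emptyset=\infty$. The quantity $\wh V(J)$ is an upper confidence bound on the expected number of nulls outside $J$.

\medskip
\noindent\textbf{Step-up rule.} With $J_t=[\wh\theta-t,\wh\theta+t]$, put
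\[
\wh t=\inf\big\{t>0:\ W\subset J_t,\ \wh V(J_t)\le aN(J_t)^\rho\big\},\qquad
\wh R(a,\rho)=\{i:Y_i\notin J_{\wh t}\}.
\]
Nothing is rejected if $\wh t=\infty$. Both infima can be restricted to rational arguments, so the procedure is measurable. Our main procedure is $\wh R_\alpha=\wh R(\alpha n/(n+1),1)$.

\begin{thm}\label{thm:ub}
\begin{itemize}
\item[(i)] For all $n\ge4$, $k_2<n/2$, $L\ge2$, $a\in(0,1)$ and $\rho\in(0,1]$,
\[
\I(\wh R(a,\rho),k_2)\le a\Big(1+\frac1n-\frac{(1-2^{\rho-1})a^2}{72}\Big).
\]
\item[(ii)] Fix $\bar\pi<1/2$ and $\bar a<1$. There is $L_0=L_0(\bar\pi)$ such that, for each fixed $L\ge L_0$, the following holds with a constant $C$. Suppose that $k_1\le\bar\pi n$, $a\in[1/(2n),\bar a]$, $\rho\in[1/s,1]$ and $\eta:=C(k_1^{-1/2}+n^{-1/5})\le1/2$. Then every $P\in\cP$ with $n_1(P)\le k_1$ satisfies
\[
\P_P\big(\BH^*_{(1-\eta)B(a)}\subset\wh R(a,\rho)\big)\ge1-C/n .
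\]
\end{itemize}
\end{thm}

Taking $\rho=1$ and using \eqref{eq:Bscale} proves Theorem~\ref{thm:main}(i). For the positive part of Theorem~\ref{thm:main}(iii), take $\rho=1/s$, which then stays away from $1$, and $a=\lambda\alpha$. If the fixed number $\lambda>1$ is close enough to $1$, the FDR is at most $\alpha$ for large $n$, while $B(a)\ge\lambda B(\alpha)$.

Two facts explain why no constant is lost. First, among Gaussian distributions with a given mass outside $K$, the one centered at the middle of $K$ has the largest mass outside $\lambda K$. So \eqref{eq:V} is valid without any knowledge of $\theta$, and for the best $K$ it reproduces the variance ratio $s^2$. Second, only alternatives near the center of the null can move $\wh\theta$. These are missing from the tails, so they decrease $\wh V$, and this gain exceeds the loss caused by the error on $\theta$.

\section{Discussion}\label{sec:disc}

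With arbitrary alternatives, the price of an unknown Gaussian null is governed by the single number $s$, and ignorance of the mean adds nothing to first order. Two cases of the problem remain open. When $k_1/n$ and $\alpha$ both stay away from zero, we have shown that $B(\alpha)$ is not the exact frontier, but we have located the frontier only between $B(\alpha)$ and $B(\alpha^+)$. When $k_1/n\to1/2$, we have FDR control and Corollary~\ref{cor:amo}, but no sharp power statement. Like \cite{RV}, we rely on independence. We have not optimized the constants in $\psi$, so the procedure may be conservative for moderate $n$.

\begin{thebibliography}{99}
\small
\bibitem{BH} Benjamini, Y. and Hochberg, Y. (1995). Controlling the false discovery rate: a practical and powerful approach to multiple testing. \emph{J. R. Stat. Soc. B} 57, 289--300.
\bibitem{BB} Berger, R. L. and Boos, D. D. (1994). P values maximized over a confidence set for the nuisance parameter. \emph{J. Amer. Statist. Assoc.} 89, 1012--1016.
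\bibitem{CDRV} Carpentier, A., Delattre, S., Roquain, E. and Verzelen, N. (2021). Estimating minimum effect with outlier selection. \emph{Ann. Statist.} 49, 272--294.
\bibitem{CGR} Chen, M., Gao, C. and Ren, Z. (2018). Robust covariance and scatter matrix estimation under Huber's contamination model. \emph{Ann. Statist.} 46, 1932--1960.
\bibitem{Efron} Efron, B. (2004). Large-scale simultaneous hypothesis testing: the choice of a null hypothesis. \emph{J. Amer. Statist. Assoc.} 99, 96--104.
\bibitem{FZ} Ferreira, J. A. and Zwinderman, A. H. (2006). On the Benjamini--Hochberg method. \emph{Ann. Statist.} 34, 1827--1849.
\bibitem{GW} Genovese, C. and Wasserman, L. (2004). A stochastic process approach to false discovery control. \emph{Ann. Statist.} 32, 1035--1061.
\bibitem{Huber} Huber, P. J. (1964). Robust estimation of a location parameter. \emph{Ann. Math. Statist.} 35, 73--101.
\bibitem{Hyv} Hyv\"arinen, A. (2007). Some extensions of score matching. \emph{Comput. Statist. Data Anal.} 51, 2499--2512.
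\bibitem{KKP} Kim, K., Kim, J. and Park, J. (2026). Empirical null estimation via adaptive shifting and tail reconstruction for large-scale multiple testing. arXiv:2611.30122.
\bibitem{KG} Kotekal, S. and Gao, C. (2024). Optimal estimation of the null distribution in large-scale inference. arXiv:2401.06350.
\bibitem{LF} Lei, L. and Fithian, W. (2018). AdaPT: an interactive procedure for multiple testing with side information. \emph{J. R. Stat. Soc. B} 80, 649--679.
\bibitem{LG} Luo, Y. and Gao, C. (2024). Adaptive robust confidence intervals. arXiv:2410.22647.
\bibitem{MZ} Martin, R. D. and Zamar, R. H. (1993). Bias robust estimation of scale. \emph{Ann. Statist.} 21, 991--1017.
\bibitem{MR} Mary, D. and Roquain, E. (2022). Semi-supervised multiple testing. \emph{Electron. J. Stat.} 16, 4926--4981.
\bibitem{Mas} Massart, P. (1990). The tight constant in the Dvoretzky--Kiefer--Wolfowitz inequality. \emph{Ann. Probab.} 18, 1269--1283.
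\bibitem{RV} Roquain, E. and Verzelen, N. (2022). False discovery rate control with unknown null distribution: is it possible to mimic the oracle? \emph{Ann. Statist.} 50, 1095--1123. arXiv:1912.03109.
\bibitem{Rou} Rousseeuw, P. J. (1984). Least median of squares regression. \emph{J. Amer. Statist. Assoc.} 79, 871--880.
\bibitem{SS} Shaked, M. and Shanthikumar, J. G. (2007). \emph{Stochastic Orders}. Springer.
\bibitem{WCG} Wang, Q., Chai, S. and Gao, C. (2026). Adaptive confidence intervals in Efron's Gaussian two-groups model. arXiv:2604.26992.
\end{thebibliography}

\appendix

\section{Proof of Theorem~\ref{thm:lb}}

The quantities $u$ and $q$ attached to \eqref{eq:h} are defined in Lemma~\ref{lem:pair}.

\subsection*{Step 1: one sample with two sets of labels}

Let $\xi=k_1^{-1/3}$ and $\pi_j'=(1-\xi)\pi_j$. Denote by $s',u',q',h'$ the quantities associated with $(\pi_1',\pi_2')$. By Lemma~\ref{lem:pair},
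\[
0\le(s-s')\log n\le C\xi\,\frac{\pi_2\log n}{\log(ek_2/k_1)}\to0 .
\]
Indeed, $\xi\log n\to0$ if $k_1\ge\log^4n$. Otherwise the fraction is bounded, as one sees by distinguishing $k_2\le\sqrt n$ from $k_2>\sqrt n$.

Put $\beta=B(a)$. Fix an integer $r\ge1$ and let $z=\Psi^{-1}(\beta r/n)$, so that $z=O(\sqrt{\log n})$. By \eqref{eq:G1} and \eqref{eq:G2},
\begin{equation}\label{eq:mass}
n(1-\pi_2')\Psi(z/s')\sim(n-k_2)\Psi(z/s)\in[ar^{1/s^2},ar^{1/s}].
\end{equation}
Since $nq'\ge n\pi_1'\to\infty$, we have $z>u'$ for large $n$. The left side of \eqref{eq:mass} is then $n\int_{|y|\ge z}h'$.

Define $\ell_1=(1-\pi_1')\phi/h'$ and $\ell_2=(1-\pi_2')\phi_{s'}/h'$. The function $\ell_1$ is nonincreasing in $|y|$ and equals $1$ for $|y|\le u'$. The function $\ell_2$ equals $1$ for $|y|\ge u'$, and $\ell_2\ge\ell_2(0)\ge(1-\pi_2)/s$.

Fix also an integer $m\ge0$ and $\varepsilon\in(0,1]$. Let $Y_1=\dots=Y_m=z$, let the other $Y_i$ be i.i.d.\ with density $h'$, and put $S=\{i>m:|Y_i|\ge z\}$. We introduce labels $Z_i,Z_i'\in\{0,1\}$, equal to $1$ for $i\le m$. Given $Y$ and the auxiliary variable of $R$, the remaining labels are independent, with
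\[
\P(Z_i=0\mid Y)=\ell_1(Y_i)(1-\varepsilon\ind\{i\in S\}),\qquad\P(Z_i'=0\mid Y)=\ell_2(Y_i).
\]
Conditioning on $Y$ will always include the auxiliary variable.

Let $D=\{\sum_iZ_i>k_1\}$ and $D'=\{\sum_iZ'_i>k_2\}$. The sums over $i>m$ are binomial, with means at most $(1-\xi)k_1+\beta r$ and $(1-\xi)k_2$. As $\xi k_j\gg\sqrt{k_j}$, Chebyshev's inequality gives $\P(D\cup D')\to0$. The same holds conditionally on $\{i\in S\}$, since this event affects only one term of each sum.

Given $Z'$ and outside $D'$, the distribution of $Y$ belongs to $\cP$, with null $\cN(0,s'^2)$ and $\cH_1=\{i:Z'_i=1\}$. Therefore
\begin{equation}\label{eq:wide}
\I\ge\E[F\,\ind_{(D')^c}],\qquad\text{where }F=\frac{\sum_{i\in R}(1-Z'_i)}{|R|\vee1}.
\end{equation}

\subsection*{Step 2: proof of (i)}

Take $r=1$, $m=0$ and $\varepsilon=1$. Let $A=\{S\ne\emptyset\}$ and $T=\sum_{i\in R}Z_i/(|R|\vee1)\in[0,1]$. For every $i$ we have $\P(Z_i=1\mid Y)\le\ell_2(Y_i)$, because the left side vanishes when $|Y_i|\le u'$ and the right side is $1$ otherwise. Hence $\E[T\mid Y]\le\E[F\mid Y]$.

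Condition on $(Z,S,(Y_i)_{i\in S})$, on the event $A\cap D^c$. The coordinates of $Y$ are then independent. Those in $S$ are constants and have label $1$. Those with label $0$ are standard Gaussian variables conditioned on $|Y_i|<z$. The others have a density vanishing near $0$. Removing the Gaussian truncation changes the distribution by at most $n\Psi(z)=\beta$ in total variation. It yields some $P\in\cP$ with null $\cN(0,1)$, $\cH_1=\{i:Z_i=1\}$ and $n_1(P)\le k_1$.

Under $P$, the oracle $\BH^*_\beta$ rejects all of $S\subset\cH_1$. Thus $\P_P(R\ne\emptyset)\ge1-\II$, and
\[
\E_P[T]=\P_P(R\ne\emptyset)-\E_P[\FDP]\ge1-\II-\I .
\]
Together with \eqref{eq:wide}, this gives
\[
\I\ge\E[T\ind_A]-\P(A\cap D')\ge(1-\II-\I-\beta)\P(A)-\P(A\cap D)-\P(A\cap D').
\]
By \eqref{eq:mass}, $\P(A)\sim1-e^{-a}\asymp a$. By a union bound over the events $\{i\in S\}$, the last two terms are $o(a)$. As $\beta\to0$, (i) follows.

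\subsection*{Step 3: proof of (ii)}

We may argue along subsequences. If $a\to0$, then either $\I\ge a$, or $\I=o(1)$ and the claim follows from (i). So assume that $a\to a_\infty\in(0,1]$. Then $\pi_1\to0$, and therefore $s\to1$.

Fix $0<b'<b<a_\infty$, then a large integer $r$, and take $m=\lceil(1-b)r\rceil$ and $\varepsilon=r^{-2/3}$. Constants in this step may depend on $b,b',a_\infty$, but not on $r$. By \eqref{eq:mass}, $|S|$ is binomial with mean tending to $a_\infty r$. Hence $\P(|S|<br)\le C/r+o(1)$. If $|S|\ge br$, then at least $r$ observations satisfy $|Y_i|\ge z$, so BH of level $\beta$ with null $\cN(0,1)$ rejects $\{1,\dots,m\}\cup S$.

Given $Z$, the observations with label $0$ are i.i.d.\ with density proportional to $\phi(y)(1-\varepsilon\ind\{|y|\ge z\})$. Its $\chi^2$ divergence from $\phi$ is at most $4\varepsilon^2r/n$. Outside $D$, the conditional distribution of $Y$ is therefore within $\{\exp(4\varepsilon^2r)-1\}^{1/2}\le Cr^{-1/6}$, in total variation, of an element of $\cP$ with null $\cN(0,1)$, $\cH_1=\{i:Z_i=1\}$ and $n_1\le k_1$. Let $R'=\{i\in R:i>m,\ |Y_i|>u'\}$. Since $Z_i=0$ whenever $|Y_i|\le u'$, the definition of $\II$ gives
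\begin{equation}\label{eq:count}
\P\Big(|S|\ge br,\ \sum_{i\in R'}Z_i\ge\sum_{i\in S}Z_i\Big)\ge1-\II-Cr^{-1/6}-o(1).
\end{equation}

We now show that this forces $R'$ to be large. Put $\kappa=1-(1-\varepsilon)\ell_1(z)\ge\varepsilon$. The probability $\P(Z_i=1\mid Y)$ is at least $\kappa$ for $i\in S$, and at most $\kappa$ for the other $i>m$. By \eqref{eq:G1} and \eqref{eq:mass}, $\max_{i\in S}(Y_i^2-z^2)$ is bounded in probability. For $i\in S$ we have
\[
\ell_1(Y_i)/\ell_1(z)=\exp\{-(1-s'^{-2})(Y_i^2-z^2)/2\},
\]
and $s'\to1$. Fix $\zeta>0$ with $(1+\zeta)b'<b$. With probability tending to one, it follows that $\P(Z_i=1\mid Y)\le(1+\zeta)\kappa$ for all $i>m$.

Suppose that this event occurs, together with $|S|\ge br$ and $|R'|\le b'r$. Given $Y$, the difference $\sum_SZ_i-\sum_{R'}Z_i$ then has mean at least $c\kappa|S|$ and variance at most $C\kappa|S|$. So it is nonpositive with probability at most $C/(\kappa r)\le Cr^{-1/3}$. By \eqref{eq:count},
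\[
\P(|R'|>b'r)\ge1-\II-Cr^{-1/6}-o(1).
\]
On the event $|R'|>b'r$, let $j$ be the number of rejected indices $i>m$ outside $R'$. Then
\[
\E[F\mid Y]\ge\frac{|R'|+j\ell_2(0)}{m+|R'|+j}\ge\frac{b'r}{m+b'r}\wedge\frac{1-\pi_2}{s}.
\]
Insert these two bounds in \eqref{eq:wide}. Let $n\to\infty$, then $r\to\infty$, and finally $b',b\to a_\infty$. Since $b'/(1-b+b')\to a_\infty$, we obtain (ii). \qed

\section{Proof of Theorem~\ref{thm:ub}}

\subsection{Proof of (i)}

Let $n_1(P)\le k_2$, write $n_0=n_0(P)$, and let $G$ be the null distribution. Let $\Omega$ be the event of Lemma~\ref{lem:dev}, so that $\P(\Omega^c)\le a/n$. On $\Omega$, for $K,\lambda$ admissible in \eqref{eq:V} and $v=\psi(N(K))$, Lemma~\ref{lem:star} gives
\[
n_0G(J^c)\le n_0\Psi\big(\lambda\Psi^{-1}(v/n_0)\big)=v\,\frac{\Psi(\lambda x)}{\Psi(x)},\qquad x=\Psi^{-1}(v/n_0).
\]
The last ratio is nonincreasing in $x$ by \eqref{eq:G2}, and $n_0\ge n-k_2$. Hence $n_0G(J^c)\le\wh V(J)$ for all $J$. If $\wh t<\infty$, take admissible values of $t$ decreasing to $\wh t$. As $G$ is continuous and $N(J_t)\le N(J_{\wh t})$, we get, with $\wh R=\wh R(a,\rho)$,
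\begin{equation}\label{eq:self}
n_0G(J_{\wh t}^c)\le a|\wh R|^\rho\qquad\text{on }\Omega .
\end{equation}

For $i\in\cH_0$, run the procedure with $Y_i$ replaced by $+\infty$. Let $D_i\subset\R$ be the complement of the resulting interval $J_{\wh t}$, and let $N_i\ge1$ be the number of rejections. If there is no such interval, put $D_i=\emptyset$ and $N_i=1$. The pair $(D_i,N_i)$ is independent of $Y_i$.

Suppose that $i\in\wh R$. Then $Y_i\notin W$. The replacement keeps the shortest half and creates no new competitor for it. So it changes neither $W$, $M$ nor $\wh\theta$. It also leaves $N(J_t)$ and $\wh V(J_t)$ unchanged for $t<|Y_i-\wh\theta|$, and this range contains $\wh t$. Therefore $D_i=J_{\wh t}^c$ and $N_i=|\wh R|$. By \eqref{eq:self} and independence,
\[
\E[\FDP\,\ind_\Omega]\le\sum_{i\in\cH_0}\E\Big[\frac{\ind\{Y_i\in D_i\}}{N_i}\ind\{n_0G(D_i)\le aN_i^\rho\}\Big]=\frac1{n_0}\sum_{i\in\cH_0}\E[w_i],
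\]
where $w_i=n_0G(D_i)N_i^{-1}\ind\{n_0G(D_i)\le aN_i^\rho\}\le a$. This already proves the case $\rho=1$.

In general, $w_i\le2^{\rho-1}a$ if $N_i\ge2$. If $N_i=1$, then $D_i$ contains no other observation. In that case $w_i\le\Gamma_i$, where $\Gamma_i/n_0$ is the $G$-mass outside the range of the other $n_0-1$ null observations. Since $\Gamma_i/n_0$ has the $\mathrm{Beta}(2,n_0-2)$ distribution and $n_0\ge3$,
\[
\P(\Gamma_i\le a/2)\ge\binom{n_0-1}2\Big(\frac a{2n_0}\Big)^2\Big(1-\frac a{2n_0}\Big)^{n_0-3}\ge\frac{a^2}{72}.
\]
On this event, $w_i\le2^{\rho-1}a$ in both cases. Hence $\E[w_i]\le a\{1-(1-2^{\rho-1})a^2/72\}$, and (i) follows. \qed

\subsection{Proof of (ii)}

The procedure is equivariant under increasing affine maps, so we may take $\theta=0$ and $\sigma=1$. Put $\eta_0=k_1^{-1/2}+n^{-1/5}$. By enlarging the constant in the statement, we may assume that $\eta_0$ is below any given constant, and hence that $n$ is large. That constant is chosen in Step~4; until then we use only $\eta\le1/2$. Let $\beta=(1-\eta)B(a)\le\bar a$.

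\subsection*{Step 1: a good event}

Choose a set $\cG\subset\cH_0$ of cardinality $n-k_1$. Let
\[
\omega=n^{-1}|\{i\notin\cG:|Y_i|\le u\}|\le\pi_1,\qquad\delta=2\sqrt{\log(n)/n}.
\]
With probability at least $1-C/n$, the following three properties hold:
\begin{gather}
\Big|n^{-1}|\{i\in\cG:Y_i\in K\}|-(1-\pi_1)\textstyle\int_K\phi\Big|\le\delta\quad\text{for all intervals }K,\label{eq:E1}\\
|\{i\in\cG:|Y_i|>u\}|\le(n-k_1)\Psi(u)+C\big(\sqrt{nq\log n}+\log n\big),\label{eq:E2}\\
|\BH^*_\beta|\le C(k_1+\log n).\label{eq:E3}
\end{gather}
The first follows from the inequality $\P(\|F_N-F\|_\infty>x)\le2e^{-2Nx^2}$ for the empirical distribution function of $N$ i.i.d.\ variables \cite{Mas}. The second follows from Bernstein's inequality. For the third, suppose that $|\BH^*_\beta|=r\ge2k_1/(1-\bar a)$. Then at least $(1+\bar a)r/2$ of the uniform $p$-values indexed by $\cG$ are at most $\bar ar/n$. This has probability at most $e^{-cr}$, and we sum over $r$. From now on we work on this event.

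\subsection*{Step 2: the error on the center}

We prove that, for a constant $C_1$,
\begin{equation}\label{eq:center}
W\subset[-C_1,C_1],\qquad|\wh\theta|\le C_1(\omega+\delta).
\end{equation}
Choose $U\ge1$ with $(1-\bar\pi)(1-\Psi(U))>1/2$, and put $u_0=u\wedge U$. There is $c_0\in(0,1/4]$, depending only on $\bar\pi$, such that
\[
(1-\pi_1)(1-\Psi(u_0))\ge1/2+2c_0 .
\]
This is clear if $u\ge U$. For $u\in[1,U]$ it follows from Lemma~\ref{lem:pair}(c), because $2u\phi(u)-\Psi(u)$ is continuous and positive on $[1,U]$. Let $b=u_0-c_0\ge3/4$. By \eqref{eq:E1}, the interval $[-b,b]$ contains more than $n/2$ observations. Hence $d\le U$, and the shortest half meets $[-b,b]$, which gives $|\mu_0|\le2U$.

The shortest half contains more than $(1/2-\bar\pi)n$ observations from $\cG$. So \eqref{eq:E1} gives $d\ge d_0:=(1/2-\bar\pi)/2$. Take $L_0=(3U/d_0)\vee(U/c_0)$. For $L\ge L_0$ we get
\[
[-b,b]\subset W\subset[-C,C],\qquad d_0/L\le\tau\le c_0 .
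\]
More than half of the observations in $W$ lie in $[-b,b]$. Hence $|M|\le b$, and $[M-\tau,M+\tau]\subset[-u,u]$.

Divide \eqref{eq:score} by $n$. Each coefficient is an average $n^{-1}\sum_ig(X_i)$, where $g$ is a fixed polynomial times the indicator of $(-1,1)$. By \eqref{eq:E1} and the definition of $\omega$, it lies within $C(\omega+\delta)$ of
\[
(1-\pi_1)\int g(x)\,\tau\phi(M+\tau x)\,dx .
\]
Consider the system with these integrals as coefficients. Since $f(\pm1)=0$, integration by parts shows that it is solved by $(\gamma_0,\gamma_1)=(-\tau M,\tau^2)$, for which $M+\tau\gamma_0/\gamma_1=0$. Up to the sign of one column, its matrix is the Gram matrix of $(1,x)$ on $(-1,1)$ for the weight $(1-\pi_1)(1-x^2)\tau\phi(M+\tau x)\ge c(1-x^2)$. So its inverse is bounded.

If $\omega+\delta$ is below a small constant, \eqref{eq:score} therefore has a unique solution, with $\gamma_1>0$ and $|M+\tau\gamma_0/\gamma_1|\le C(\omega+\delta)\le b$. This point lies in $W$, so it equals $\wh\theta$. Otherwise \eqref{eq:center} follows from $\wh\theta\in W$.

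\subsection*{Step 3: the tail bound}

Let $\zeta_0=\{\log(n)/(nq)\}^{1/2}$. We claim that
\begin{equation}\label{eq:zeta}
\zeta_0\le C\eta_0,\qquad\zeta_0/u^2\le C\eta_0/\log n .
\end{equation}
If $u^2\ge\log n$, this follows from $nq\ge ck_1u^2$ (Lemma~\ref{lem:pair}). If $1\le u^2<\log n$, it follows from $nq\ge n\Psi(u)\ge c\sqrt{n/\log n}$.

Take $K=[-u,u]$. Exactly $k_1-\omega n$ observations with $i\notin\cG$ lie outside $K$, and $k_1+(n-k_1)\Psi(u)=nq$. By \eqref{eq:E2} and $\Lambda\le4\log n$, there is $\zeta=C\zeta_0$ such that
\[
\frac{\psi(N(K))}{n-k_2}\le\frac{(1+\zeta)q-\omega}{1-\pi_2}\le(1+\zeta)\Psi(u/s)-\omega\le\Psi(x_1)-\omega .
\]
Here $x_1=(u/s)(1-2s^2\zeta/u^2)>0$, and the last inequality uses \eqref{eq:G1}. In particular $K$ is admissible in \eqref{eq:V}. Write the left side as $\Psi(x_2)$. As $2x^2\phi(x)\le1$ for all $x$,
\[
\omega\le\Psi(x_1)-\Psi(x_2)\le1/x_1-1/x_2 .
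\]
Put $\wh s=u/x_2$. Using $u\ge1$ and \eqref{eq:zeta}, we obtain
\begin{equation}\label{eq:shat}
\wh s\le s_1-\omega,\qquad\text{where }s_1:=u/x_1\le s(1+C\eta_0/\log n).
\end{equation}
Moreover, by \eqref{eq:V}, $\wh V(J)\le(n-k_2)\Psi(t/\wh s)$ whenever $t>u$ and $[-t,t]\subset J$.

\subsection*{Step 4: comparison with the oracle}

Suppose that the oracle makes $r\ge1$ rejections. Then $\BH^*_\beta=\{i:|Y_i|\ge z\}$ with $z=\Psi^{-1}(\beta r/n)\le C\sqrt{\log n}$.

We first check that $z$ is large. By \eqref{eq:G1}, $\beta\le2\exp\{-(s^2-1)\log(n)/2\}$, and hence $\beta(s-1)\le C/\log n$. By \eqref{eq:E3}, \eqref{eq:zeta} and Lemma~\ref{lem:pair}(b),
\[
\frac{\Psi(z)}{\Psi(u)}\le C\beta(s-1)+C\zeta_0^2\le C\Big(\frac1{\log n}+\eta_0^2\Big).
\]
The right side is as small as we wish. On the other hand, $\omega\le\pi_1\le C\Psi(u)$ and $u\le C\sqrt{\log n}$. So \eqref{eq:center} gives $|\wh\theta|\le C/u$, and \eqref{eq:G1} gives $\Psi(u+2|\wh\theta|)\ge c\Psi(u)$. We may therefore assume that
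\[
z-2|\wh\theta|>u\vee C_1,\qquad z-2C_1\delta\ge2C_1s_1 .
\]
The second inequality means that the gain $\omega$ in \eqref{eq:shat} outweighs the error $\omega$ in \eqref{eq:center}:
\[
\frac{z-2|\wh\theta|}{\wh s}\ge\frac{z-2C_1\delta-2C_1\omega}{s_1-\omega}\ge\frac{z-2C_1\delta}{s_1}\ge\frac zs\Big(1-\frac{C\eta_0}{\log n}\Big).
\]
Apply \eqref{eq:G1}, then \eqref{eq:G2} twice, recalling that $n\Psi(z)=(1-\eta)rB(a)$. This gives
\[
(n-k_2)\Psi\Big(\frac{z-2|\wh\theta|}{\wh s}\Big)\le(1+C\eta_0)(n-k_2)\Psi(z/s)\le(1+C\eta_0)(1-\eta)^{1/s^2}\,a\,r^{1/s}.
\]
If the constant defining $\eta$ is large enough, the right side is strictly less than $ar^\rho$.

Now take $t$ slightly smaller than $z-|\wh\theta|$. Then $W\subset[-t+|\wh\theta|,t-|\wh\theta|]\subset J_t\subset(-z,z)$. Hence $N(J_t)\ge r$, and Step~3 gives $\wh V(J_t)\le ar^\rho\le aN(J_t)^\rho$. Thus $\wh t\le t$, and every rejection of the oracle belongs to $\wh R(a,\rho)$. \qed

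\section{Proofs of the corollaries}

Suppose that $\pi_1\le\bar\pi$ and $a\in[1/\log n,1)$. By \eqref{eq:Basym}, uniformly in $a$,
\begin{equation}\label{eq:logB}
\log\frac a{B(a)}=\log(1-\pi_2)+(1+o(1))(s^2-1)\log n+o(1).
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:window}]
Here $s\to1$, and $u\to1$ by \eqref{eq:u}. By Lemma~\ref{lem:pair}(a),
\[
\frac k{n-k}=\Psi(u/s)-\Psi(u)\sim2\phi(1)(s-1).
\]
As $1/\phi(1)=\sqrt{2\pi e}$, \eqref{eq:logB} gives $B(a)\to ae^{-\sqrt{2\pi e}\,c}$ for each $a\in(0,1)$.

Let $a^*=1\wedge\beta e^{\sqrt{2\pi e}\,c}$. For $a<a^*$ we have $B(a)\le\beta$ eventually, so Theorem~\ref{thm:lb}(ii) shows that the infimum is at least $1-\alpha/a-o(1)$. Conversely, if $a^*<1$, take $a\in(a^*,1)$. Apply $\wh R_a$ with probability $1\wedge(\alpha/a)$, and otherwise reject nothing. By Theorem~\ref{thm:ub}, the FDR is at most $\alpha$ and the type II risk is at most $(1-\alpha/a)_++o(1)$. Now let $a\to a^*$ in both bounds. If $a^*=1$, the upper bound is attained by rejecting everything with probability $\alpha$ and nothing otherwise.
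\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:adapt}]
By Lemma~\ref{lem:pair}(b), $s\to1$ and $u^2/2\sim(1-b)\log n$. By \eqref{eq:u}, $(s^2-1)u^2/2\to-\log(1-p)$. It remains to apply \eqref{eq:logB}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:amo}]
We first show that, when $\pi_1\le1/4$ and $a\in[1/\log n,1/2]$, we have $B(a)/a\to1$ if and only if $\Delta_n\to0$. We argue along subsequences, using \eqref{eq:logB} and Lemma~\ref{lem:pair}(b).
\begin{itemize}
\item If $\pi_2\to0$, then $(s^2-1)\log n\asymp\pi_2\log(n)/\log(ek_2/k_1)=\Delta_n+o(1)$.
\item If $\pi_2\to p>0$ and $\log k_1/\log n\to b<1$, then $\Delta_n\to pb/(1-b)$. As in the previous proof, $B(a)/a\to(1-p)^{b/(1-b)}$.
\item If $\pi_2\to p>0$ and $b=1$, then both $\Delta_n$ and $(s^2-1)\log n$ tend to infinity.
\end{itemize}

Assume that $\Delta_n\to0$. This forces $k_1=o(n)$, and it remains true when each $k_j$ is replaced by $k_j\vee\lceil\log n\rceil$. After this replacement, Theorem~\ref{thm:ub} shows that $R_\alpha=\wh R_{\alpha\vee(1/\log n)}$ is AMO.

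Conversely, assume that $\Delta_n\ge c>0$ along a subsequence. Then $k_1\to\infty$ along it. We may replace $k_1$ by $k_1\wedge\lfloor n/4\rfloor$, since $\Delta_n$ remains bounded below. Suppose that an AMO family exists. Then a level $\beta\to1/4$ is attainable for $\alpha=(1/4)\vee\I(R_{1/4},k_2)\to1/4$. Pass to a further subsequence along which $\pi_1$ converges. If the limit is $0$, Theorem~\ref{thm:main}(ii) and \eqref{eq:Bscale} force $B(\alpha)/\alpha\to1$, and so $\Delta_n\to0$. If it is positive, $B(\alpha^+)\to0$, and Theorem~\ref{thm:main}(iii) forbids $\beta\to1/4$. Both cases are contradictory.
\end{proof}

\section{Auxiliary results}

The Gaussian hazard rate $H=2\phi/\Psi$ is increasing, $H(x)/x$ is decreasing, and $x<H(x)\le x+1$ for $x\ge0$. Integrating these classical bounds gives, for $0\le x\le y$ and $\lambda\ge1$,
\begin{gather}
\frac{y^2-x^2}2\le\log\frac{\Psi(x)}{\Psi(y)}\le\frac{y^2-x^2}2+y-x,\label{eq:G1}\\
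\Big(\frac{\Psi(x)}{\Psi(y)}\Big)^{\lambda}\le\frac{\Psi(\lambda x)}{\Psi(\lambda y)}\le\Big(\frac{\Psi(x)}{\Psi(y)}\Big)^{\lambda^2}.\label{eq:G2}
\end{gather}
In particular, $\Psi(\lambda x)/\Psi(x)$ is nonincreasing in $x$.

\begin{lem}\label{lem:pair}
Fix $\bar\pi<1/2$, and let $0<\pi_1\le\pi_2\le1/2$ be real numbers with $\pi_1\le\bar\pi$. A unique $s>1$ makes \eqref{eq:h} a density. The two curves in \eqref{eq:h} cross at $\pm u$, where
\begin{equation}\label{eq:u}
u^2=\frac{2s^2}{s^2-1}\log\frac{s(1-\pi_1)}{1-\pi_2}.
\end{equation}
With $q=\int_{|y|>u}h$, the following statements hold.
\begin{itemize}
\item[(a)] $s\le C$, $u\ge1$ and $q=(1-\pi_2)\Psi(u/s)=\pi_1+(1-\pi_1)\Psi(u)$. Moreover $B(a)\le a$ for $a\le k_1$.
\item[(b)] $\pi_1\asymp(s-1)\Psi(u)$ and $\pi_2\asymp(s-1)u^2$. Consequently $q\asymp\Psi(u)\ge c\pi_1u^2$ and
\[
u^2\asymp\log(e\pi_2/\pi_1),\qquad s-1\asymp\frac{\pi_2}{\log(e\pi_2/\pi_1)} .
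\]
Also, $u^2\sim2\log(\pi_2/\pi_1)$ if $\pi_2/\pi_1\to\infty$, and $s\to1$ if and only if $\pi_1\to0$.
\item[(c)] $2(1-\pi_1)(1-\Psi(u))\ge1+(1-\pi_1)\{2u\phi(u)-\Psi(u)\}$.
\item[(d)] If $0\le\xi\le1/2$ and $s'=s((1-\xi)\pi_1,(1-\xi)\pi_2)$, then $0\le s-s'\le C\xi(s-1)$.
\end{itemize}
\end{lem}

\begin{proof}
For any $s>1$, the first curve is the larger one exactly on $(-u,u)$. Hence
\begin{equation}\label{eq:var}
\int h=\max_{v\ge0}\big\{(1-\pi_1)(1-\Psi(v))+(1-\pi_2)\Psi(v/s)\big\},
\end{equation}
with the maximum at $v=u$. This is continuous and strictly increasing in $s$, from $1-\pi_1<1$ to $2-\pi_1-\pi_2>1$. It is decreasing in $\pi_1$ and $\pi_2$. So $s$ exists, is unique, and is increasing in $(\pi_1,\pi_2)$.

(a) We have $s\le s(\bar\pi,1/2)$ and $u^2\ge s^2\log(s^2)/(s^2-1)\ge1$. The identity for $q$ restates $\int h=1$. If $a\le k_1\le nq$, then $z=s\Psi^{-1}(a/(n-k_2))\ge u$. Hence $\Psi(z)/\Psi(z/s)\le\Psi(u)/\Psi(u/s)\le1-\pi_2$, which means $B(a)\le a$.

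(b) The crossing relation $(1-\pi_2)\phi(u/s)=s(1-\pi_1)\phi(u)$ gives
\[
q=(1-\pi_1)\Psi(u)\,sH(u)/H(u/s).
\]
As $1\le H(u)/H(u/s)\le s$, the ratio $\pi_1/\{(1-\pi_1)\Psi(u)\}$ lies in $[s-1,s^2-1]$. Next,
\[
\pi_2=\int\{h-(1-\pi_2)\phi_s\}=(1-\pi_1)\int_{-u}^u\phi(y)\Big(1-e^{-(1-s^{-2})(u^2-y^2)/2}\Big)dy .
\]
The exponent is bounded by \eqref{eq:u}, and $u\ge1$. So $\pi_2\asymp(s-1)u^2$. It follows that $\pi_2/\pi_1\asymp u^2/\Psi(u)$, which gives the estimates of $u$ and $s-1$. Finally, $\pi_1\le C(s-1)$, and $\pi_2/\log(e\pi_2/\pi_1)\to0$ when $\pi_1\to0$.

(c) We have $1-q=(1-\pi_1)(1-\Psi(u))$. By the crossing relation, we also have
\[
1-q=\pi_2+(1-\pi_2)\int_{-u}^u\phi_s\ge\pi_1+2u(1-\pi_1)\phi(u).
\]
Adding the two relations gives the claim.

(d) Let $u'$ be the crossing point of the reduced pair. Evaluate the braces in \eqref{eq:var} at $v=u'$. The value is at most $1$ for the original pair and equals $1$ for the reduced pair. Subtracting, and applying (a) and (b) to the reduced pair, we get
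\[
(1-\pi_2)\{\Psi(u'/s)-\Psi(u'/s')\}\le\xi\pi_1+\xi\pi_2\Psi(u'/s')\le C\xi\pi_2\Psi(u').
\]
By \eqref{eq:G1}, the left side is at least $c\Psi(u')u'^2(s-s')$. Hence $s-s'\le C\xi\pi_2/u'^2\le C\xi(s'-1)$.
\end{proof}

The next lemma compares folded Gaussian distributions in the star order \cite{SS}. We include its proof, which is the usual sign-change argument.

\begin{lem}\label{lem:star}
For every Gaussian distribution $G$, every bounded interval $K$ of positive length and every $\lambda\ge1$,
\[
G((\lambda K)^c)\le\Psi\big(\lambda\Psi^{-1}(G(K^c))\big).
\]
\end{lem}

\begin{proof}
We may assume that $K=[-v,v]$ and $G=\cN(\mu,1)$. Let $G_0$ be the centered Gaussian distribution with $G_0(K)=G(K)$. The right side of the claim is $G_0((\lambda K)^c)$. Let $g$ and $g_0$ be the densities of $|X|$ under $G$ and $G_0$. Then
\[
\log(g/g_0)(y)=c_1+c_2y^2+\log\cosh(\mu y)
\]
for some real $c_1,c_2$. This is a concave function of $y^2$, because $\tanh(x)/x$ is decreasing.

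The function $g-g_0$ integrates to zero on $(0,v)$ and on $(v,\infty)$. So it vanishes at some $y_1\in(0,v)$ and some $y_2>v$. By concavity, it is nonnegative on $[y_1,y_2]$ and nonpositive beyond $y_2$. If $\lambda v\ge y_2$, then $\int_{\lambda v}^\infty(g-g_0)\le0$. If $\lambda v<y_2$, this integral equals $-\int_v^{\lambda v}(g-g_0)\le0$.
\end{proof}

\begin{lem}\label{lem:dev}
Let $P\in\cP$ have null distribution $G$. With probability at least $1-a/n$, every closed interval $K$ satisfies $n_0(P)\,G(K^c)\le\psi(N(K))$.
\end{lem}

\begin{proof}
Write $n_0=n_0(P)$ and $\mu_j=j+\sqrt{2j\Lambda}+2\Lambda$, so that $(\mu_j-j)^2\ge2\mu_j\Lambda$. For each integer $j\ge0$ with $\mu_j<n_0$, consider the two open half-lines of $G$-mass $\mu_j/n_0$. By Chernoff's bound, each contains more than $j$ null observations, except with probability at most $e^{-\Lambda}$. The total failure probability is at most $2ne^{-\Lambda}=a/n$.

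Outside the failure event, any open half-line containing $j$ null observations has $G$-mass at most $\mu_j/n_0$. Apply this to the two components of $K^c$, and note that $\mu_j+\mu_{j'}\le\psi(j+j')$.
\end{proof}

\end{document}
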